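\documentclass[notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{opr}{Definition}

\newcommand{\TrPic}{{\rm TrPic}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\per}{{\rm per}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eop}{\hfill\(\Box\)\medskip}

\begin{document}

\title{On the derived Picard group of a Brauer graph algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
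We determine the derived Picard group of an arbitrary Brauer graph
algebra $A$ over an algebraically closed field. Apart from the local
algebras and one further algebra, which are treated separately, it is
the semidirect product of the unipotent radical of $\Pic(A)$ and an
explicit extension of a graded mapping class group by a diagonalizable
group. The proof rests on a classification of all tilting complexes
over $A$. The extension splits for bipartite graphs and in
characteristic $2$, but not in general, and $\TrPic(A)$ need not be
finitely generated over $\Pic(A)$.
\end{abstract}

\section{Introduction}

The autoequivalences of the derived category of an algebra $A$ which
are given by two-sided tilting complexes form the derived Picard group
$\TrPic(A)$. It contains the shift and the Picard group $\Pic(A)$, and
the problem is to find out what else it contains.

For Brauer tree algebras this problem is solved. Braid group actions
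were constructed by Rouquier and Zimmermann \cite{RZ} and by Schaps and
Zakay-Illouz \cite{SZ}. Zvonareva \cite{Zv} proved that for the Brauer
star with exceptional multiplicity $t>1$ the affine braid group, the
shift and $\Pic(A)$ generate $\TrPic(A)$, and she gave generators for
$t=1$. Volkov and Zvonareva \cite{VZ} found the relations, for all
selfinjective Nakayama algebras, and Nordskova \cite{No} treated
representation-finite symmetric algebras of type $D$. The method of
\cite{Zv} needs all tilting complexes to be connected by mutations, and
this fails for some Brauer graph algebras \cite{Ai}.

Less is known for general Brauer graphs. Two-term tilting complexes were
classified by Adachi, Aihara and Chan \cite{AAC}. For simple graphs,
bipartite unless the characteristic is $2$, Eisele \cite{Ei} showed that
large subgroups of $\TrPic(A)$ do not depend on the multiplicities.
Opper and Zvonareva \cite{OZ} classified Brauer graph algebras up to
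derived equivalence, using arcs on a surface with a line field. For
graded gentle algebras Opper \cite{Op} expressed the derived Picard
group through the graded mapping class group of such a surface. We know
of no such description for Brauer graph algebras, even for trees with
arbitrary multiplicities. We give one for all graphs, all multiplicities
and all characteristics.

Let $k$ be an algebraically closed field and let $A$ be the algebra of a
Brauer graph $\Gamma$ with $n$ edges, vertex set $V$ and multiplicities
$m_v$. Draw $\Gamma$ on a closed oriented surface $S$ so that the faces
are discs, let $F$ consist of one point in each face, and put
$\Sigma=S\setminus(V\cup F)$. Up to homotopy there is a unique line
field $\eta$ on $\Sigma$ which is tangent to the edges and radial near
the vertices. Let $\Mod$ be the group of orientation preserving mapping
classes of $\Sigma$ which preserve $V$ and the multiplicities, and let
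$\Mod_\eta$ be the stabilizer of the homotopy class of $\eta$. The
graded mapping class group $\MM$ is a central extension of $\Mod_\eta$
by $\Z$, and $f\in\MM$ shifts the grading at a vertex $v$ by an integer
$d_v(f)$ (see section \ref{chords}). Put $H=H^1(\Sigma,k^*)$, write
$\xi_v$ for the value of $\xi\in H$ on a counterclockwise loop around
$v$, and define
$$\GG=\{\xi f\in H\rtimes\MM \mid (-1)^{d_v(f)}\xi_v^{m_v}
\mbox{ does not depend on } v\in V\}.$$
By the Kronecker graph we mean two vertices of multiplicity $1$ joined
by two edges.

\medskip
\textbf{Theorem \ref{main}.} \emph{Let $n\geq2$ and assume that $\Gamma$
is not the Kronecker graph. Then $\TrPic(A)\simeq U\rtimes\GG$, where
$U$ is the unipotent radical of $\Pic(A)$.}
\medskip

Generators of $U$ are listed in Proposition \ref{U}; we do not write the
conjugation action of $\GG$ on $U$ in coordinates. If all $m_v=1$ and
all faces have perimeter at least $3$, then $U=1$. The excluded algebras
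are dealt with in section \ref{rest}. On the way we classify all tilting
complexes over $A$ (Theorem \ref{tilt}).

For trees, $\MM$ is generated by the shift and a mixed braid group
(Corollary \ref{tree}). Two features of that case do not persist. The
map $\TrPic(A)\to\MM$ need not split (Proposition \ref{split}), so the
signs in the definition of $\GG$ cannot be removed. Also, there may be
no finite set which generates $\TrPic(A)$ together with $\Pic(A)$
(Proposition \ref{infinite}).

The proof passes through a gentle algebra of infinite dimension, whose
completion is Gnedin's ribbon graph order \cite{Gn}. Lifting tilting
complexes to orders goes back to Rickard \cite{Ri2}. It was applied to
Brauer graph algebras by Eisele and, as reported in \cite{Ei},
independently by Gnedin. The perfect complexes over this gentle algebra
belong to a Fukaya category in the sense of \cite{HKK}. We describe them
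by matrix factorizations, in the manner of \cite{DK} and \cite{IT}.

\section{Preliminaries}

\subsection{Derived equivalences}

Modules are right modules unless stated otherwise, and paths are
composed from right to left. We write $K^b(A)$ for the homotopy category
of bounded complexes of finitely generated projective $A$-modules. An
object $T$ of $K^b(A)$ is pretilting if $\Hom(T,T[i])=0$ for $i\neq0$.
It is tilting if it also generates $K^b(A)$ as a thick subcategory.

\begin{thm}\label{RK} \emph{(Rickard, Keller, \cite{Ri}, \cite{Ke})}
Let $R$ and $A$ be $k$-algebras, let $T\in K^b(A)$ be pretilting and let
$\theta:R\to\End(T)$ be a homomorphism. There is a complex of
$R$-$A$-bimodules which is isomorphic to $T$ in $D(A)$ in such a way
that the left action becomes $\theta$. It is unique up to isomorphism in
the derived category of bimodules. If $T$ is tilting and $\theta$ is
bijective, it is a two-sided tilting complex.
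\end{thm}

Let $A$ be basic and finite dimensional. Then $\Pic(A)$ is the algebraic
group of outer automorphisms of $A$, and it consists of those
$\Psi\in\TrPic(A)$ for which $\Psi(A)\simeq A$ \cite{RZ}. Denote its
identity component by $\Pic^0(A)$.

\begin{thm}\label{normal} \emph{(\cite{HS}, \cite{Ro}, \cite{Ye})}
The subgroup $\Pic^0(A)$ is normal in $\TrPic(A)$, and conjugation acts
on it by automorphisms of algebraic groups.
\end{thm}

The next lemma is well known, cf.\ \cite{HS}, \cite{Ro}. We fix a
complete set of primitive orthogonal idempotents of $A$.

\begin{lem}\label{rigid}
Let $T\in K^b(A)$ and $\Hom(T,T[1])=0$.

\emph{(a)} If a torus acts on $A$ fixing the idempotents, then $T$ is
isomorphic to its twist by any element of the torus.

\emph{(b)} Let $A$ be $\Z$-graded, with the idempotents in degree $0$.
After multiplying all degrees by a positive integer, $T$ can be made
into a complex of graded projective modules.
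\end{lem}

\textbf{Proof.} The group $G=\prod_i\Aut_A(T^i)$ acts on the scheme of
differentials on $\bigoplus T^i$. The tangent space at the differential
$\delta$ of $T$, modulo the image of the Lie algebra of $G$, is
$\Hom(T,T[1])$. So the orbit of $\delta$ is open. The torus permutes the
finitely many open orbits, and it fixes each of them since it is
connected. This proves (a). For the torus $k^*$ defining the grading, it
follows that the stabilizer of $\delta$ in $G\rtimes k^*$ maps onto
$k^*$. Hence it contains a one-parameter subgroup whose projection is
$t\mapsto t^r$ with $r>0$. The weight spaces of this subgroup give the
grading in (b).\eop

\subsection{Brauer graph algebras}\label{bga}

\begin{opr}
A Brauer graph $\Gamma$ is a finite connected graph with $n\geq1$ edges,
possibly with loops and multiple edges, together with a cyclic order of
the half-edges at each vertex $v$ and a multiplicity $m_v\geq1$.
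\end{opr}

On $S$ the cyclic orders are counterclockwise. For a half-edge $h$ at
$v$, let $e(h)$ be its edge, $\bar h$ the other half of this edge, and
$h^+$ the successor of $h$. Put $h^\sharp=\overline{h^+}$ and
$\ell(h)=m_v\,{\rm val}(v)$. Faces correspond to the orbits of
$h\mapsto h^\sharp$, and the perimeter of a face is the length of the
orbit. Isomorphisms of Brauer graphs are bijections of half-edges which
respect $\bar h$, $h^+$ and $\ell(h)$.

The quiver $Q$ has the edges of $\Gamma$ as its vertices, and it has an
arrow $a_h:e(h)\to e(h^+)$ for each $h$. Put
$$\Lambda=\Lambda(\Gamma)=kQ/(a_{h^\sharp}a_h).$$
A basis of $\Lambda$ consists of the idempotents $e$ and the paths
$a_{h,j}=\cdots a_{h^+}a_h$ of length $j\geq1$. We say that $a_{h,j}$
starts at $h$ and ends at the $j$-th successor of $h$. Put
$c_h=a_{h,\ell(h)}$. The Brauer graph algebra is
$$A=A(\Gamma)=\Lambda/I,\qquad I=(c_h-c_{\bar h}).$$
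Let $\tau:\Lambda\to k$ be $1$ on each $c_h$ and $0$ on the other basis
elements. It induces the usual symmetrizing form of $A$, so
$I=\{x\mid\tau(x\Lambda)=0\}$. For $T\in K^b(\Lambda)$ we write
$\overline T=T\otimes_\Lambda A$.

Both algebras are graded by $\deg a_h=N/\ell(h)$, where $N$ is a common
multiple of the $\ell(h)$. We replace $N$ by a multiple whenever Lemma
\ref{rigid}(b) requires it. A \emph{rescaling} is an automorphism
$a_h\mapsto\lambda_ha_h$ fixing the idempotents.

Choose signs $\epsilon_h$ with $\epsilon_{\bar h}=-\epsilon_h$ and put
$z=\sum_h\epsilon_hc_h$. One reads off from the basis that $z$ is not a
zero divisor, that $za_h=\epsilon_h\epsilon_{h^+}a_hz$, and that
$I=z\Lambda=\Lambda z$. So the bimodule $I$ is the twist of $\Lambda$ by
the rescaling $\sigma$ with $\lambda_h=\epsilon_h\epsilon_{h^+}$, and
$I^r/I^{r+1}$ is the twist of $A$ by $\sigma^r$. The rescalings with
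$\prod_{h\text{ at }v}\lambda_h=1$ for all $v$ form a torus, which acts
on $A$ and contains $\sigma$. By Lemma \ref{rigid}(a),
\begin{equation}\label{twist}
M\otimes_A I^r/I^{r+1}\simeq M\quad\mbox{for every pretilting }
M\in K^b(A).
\end{equation}

\begin{thm}\label{BM} \emph{(Bekkert, Merklen, \cite{BM})}
If $B$ is a finite dimensional gentle algebra, the indecomposable
objects of $K^b(B)$ are the string complexes and the band complexes.
\end{thm}

We need only two properties of these complexes. The indecomposable
projective summands of a string complex can be put in a row so that the
differential consists of one path between each two neighbours. A band
complex $M$ has $\Hom(M,M[1])\neq0$, since doubling the size of its
Jordan block gives an indecomposable extension of $M$ by $M$.

\section{Mapping classes and the derived Picard group}

We use standard facts on surfaces from \cite{FM}, and the following
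facts on line fields (see \cite[Section 1]{LP}). Winding numbers are
counted in half-turns, and the signs depend only on conventions.
\begin{itemize}
\item[(L1)] Homotopy classes of line fields form a torsor over
$H^1(\Sigma,\Z)$. The difference of two classes is the difference of
their winding numbers.
\item[(L2)] The winding numbers of the boundary components of a compact
subsurface $R\subset\Sigma$ add up to $\pm2\chi(R)$.
\item[(L3)] The Dehn twist $t_\alpha$ along a curve $\alpha$ with
winding number $w$ changes the line field by
$\pm w\langle\alpha,-\rangle$, where $\langle-,-\rangle$ is the
intersection form.
\end{itemize}

\subsection{The standard grading of chords}\label{chords}

Since $\chi(\Sigma)=-n<0$, we can write $\Sigma=\HH/\pi$ as a complete
hyperbolic surface of finite area. Identify $\partial\HH$, oriented
counterclockwise, with $\R/\Z$. Let $\widetilde V\subset\partial\HH$ be
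the set of parabolic points lying over $V$. For $p\in\widetilde V$ let
$g_p$ be the generator of the stabilizer of $p$ in $\pi$ which moves the
other boundary points counterclockwise. It represents a counterclockwise
loop around the vertex under $p$.

A \emph{chord} is a geodesic with both ends in $\widetilde V$. A
\emph{grading} of a geodesic is an increasing enumeration
$X=(x_i)_{i\in\Z}$ of the preimage of its two ends in $\R$; thus
$x_{i+2}=x_i+1$. The operation $(sX)_i=x_{i+1}$ permutes the gradings of
a geodesic simply transitively. We write $\langle x,y\rangle$ for the
graded chord with $x_0=x$ and $x_1=y$. Graded geodesics $X$ and $Y$
\emph{agree} at a common end $p$ if $x_i=y_i$ whenever $x_i$ lies over
$p$.

A \emph{spine} is a graph in $S\setminus F$ with vertex set $V$, each of
whose complementary regions in $S$ is a disc containing exactly one
point of $F$. Spines are taken up to isotopy and drawn with geodesic
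edges. They are Brauer graphs with $n$ edges and multiplicities $m_v$,
and $\Gamma$ is one of them.

The lifts of the edges of a spine cut $\HH$ into regions, each bounded
by one bi-infinite chain of chords. So the lifts form a connected graph
with vertex set $\widetilde V$. This graph is a tree, because a cycle
would enclose a finite polygon. Hence the lifts have a \emph{coherent}
grading, one in which they agree at all common ends, and it is unique up
to a power of $s$. We fix a coherent grading $\TT_0$ for $\Gamma$ and
call its members the \emph{standard} chords.

The lifts to $\HH$ of representatives of elements of $\Mod$ induce a
group $\NN$ of homeomorphisms of $\partial\HH$, and $\NN/\pi=\Mod$. Let
$\widehat\NN$ be the group of permutations of graded chords generated by
$s$ and by the lifts of elements of $\NN$ to $\R$. Since $s^2$ is the
translation by $1$, this is a central extension of $\NN$ by
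$\langle s\rangle\simeq\Z$. It preserves agreement, so each $g\in\pi$
has a unique lift to $\widehat\NN$ preserving $\TT_0$. In this way we
regard $\pi$ as a subgroup of $\widehat\NN$.

\begin{opr}
A graded spine is a $\pi$-invariant coherent grading $\TT$ of the lifts
of the edges of a spine. The graded mapping class group $\MM$ is the
normalizer of $\pi$ in $\widehat\NN$, modulo $\pi$.
\end{opr}

For $f\in\widehat\NN$, the group $f\pi f^{-1}$ is the unique lift of the
deck group which preserves $f\TT_0$. So $f$ normalizes $\pi$ if and only
if $f\TT_0$ is a graded spine. The group $\MM$ acts on graded spines.
The stabilizer of $\TT_0$ is $\Aut(\Gamma)$, because a mapping class
fixing $\Gamma$ is determined by its action on the half-edges.

For a graded spine $\TT$, let $d_v(\TT)$ be the integer $d$ such that
$\TT$ and $s^d\TT_0$ agree at the points over $v$. Put
$d_v(f)=d_v(f\TT_0)$. Then
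\begin{equation}\label{cocycle}
d_v(ff')=d_v(f)+d_{f^{-1}v}(f'),\qquad d_v(s)=1.
\end{equation}
So $\GG$ is a subgroup of $H\rtimes\MM$. Since $F\neq\emptyset$, the
values $\xi_v$ can be prescribed arbitrarily. Hence $\GG\to\MM$ is
surjective, with kernel
$$H_0=\{\xi\in H\mid \xi_v^{m_v}\mbox{ does not depend on }v\}.$$

Each $g\in\pi$ has a fixed point on $\partial\HH$. Let $g^\circ$ be its
lift to $\R$ which has fixed points, and define $w(g)$ by
$g=g^\circ s^{w(g)}$ in $\widehat\NN$. Then $w(g^{-1})=-w(g)$, and $w$
is a homomorphism modulo $2$. Moreover $w(g_p)=0$, since $g_p^\circ X$
agrees with $X$ at $p$ for every standard chord $X$ ending at $p$.

\begin{lem}\label{line}
Up to a global sign, $w(g)$ is the winding number of $\eta$ along the
closed geodesic or horocycle representing $g\neq1$. A spine underlies a
graded spine if and only if its line field is homotopic to $\eta$. In
particular $\MM/\langle s\rangle=\Mod_\eta$.
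\end{lem}

\textbf{Proof.} The pairs consisting of a point of $\HH$ and a graded
geodesic through it form the universal cover of the bundle of tangent
lines, and $s$ is the half-turn. Take the standard chords and, in a
small horodisc at each $p\in\widetilde V$, the graded geodesics which
agree with them at $p$. They give a $\pi$-equivariant lift of $\eta$
over a connected set, so the extension of this lift to $\HH$ is
equivariant. If $g$ is hyperbolic, then $g^\circ$ fixes each grading of
its axis, so $g$ shifts it by $s^{w(g)}$. This says that the tangent
line makes $\pm w(g)$ half-turns relative to $\eta$. If $g$ is
parabolic, use the geodesics orthogonal to a horocycle in the same way.

Another spine defines its own lift of the deck group, its own function
$w'$ and its own line field $\eta'$. It underlies a graded spine if and
only if $w'=w$. By (L1) this means that $\eta'$ is homotopic to
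$\eta$.\eop

\subsection{Chords as complexes}\label{category}

Define a dg category $\CC$ whose objects are the graded chords. A
morphism $X\to Y$ of degree $d$ is a $2$-periodic sequence of scalars
$(b_i)$ such that $b_i=0$ unless $x_i\leq y_{i+d}$. Composition and
differential are
$$(b'b)_i=b'_{i+d}b_i,\qquad(\partial b)_i=b_i-(-1)^db_{i+1}.$$
The chords with ends in a given set of $r$ points are the indecomposable
graded matrix factorizations of $t^r$ over $k[t]$, with their usual
morphism complexes. Their homotopy category is the bounded derived
category of a quiver of type $A_{r-1}$ \cite{KST}. We use two
consequences. Every object of the perfect derived category $\per\,\CC$
is a direct sum of graded chords. For $x<y<y'<x+1$ there is a triangle
\begin{equation}\label{triangle}
\langle x,y\rangle\to\langle x,y'\rangle\to\langle y,y'\rangle\to.
\end{equation}

The group $\widehat\NN$ acts on $\CC$: homeomorphisms of $\R$ keep the
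scalars $b_i$, and $s$ replaces $b_i$ by $b_{i+1}$. The sequence
$((-1)^i)$ is a closed natural isomorphism $u:sX\to X$ of degree $1$, so
$sX\simeq X[1]$. It is preserved by the homeomorphisms, and $s$ changes
its sign.

A closed morphism of degree $0$ is a constant sequence. A non-zero one
exists if and only if $x_i\leq y_i$ for all $i$, and it is a boundary if
and only if $x_{i+1}\leq y_i$ for some $i$. Hence
$$H^0(X,Y)=\left\{\begin{array}{ll}
k,& x_i\leq y_i<x_{i+1}\mbox{ for all }i,\\
0,&\mbox{otherwise.}\end{array}\right.$$
The class of the constant sequence $1$ will be called \emph{canonical}.
Since $H^d(X,Y)\simeq H^0(X,s^dY)$, we obtain the following.

\begin{lem}\label{hom}
Let $X$ and $Y$ be graded chords.

\emph{(a)} If they cross, then $H^d(X,Y)\neq0$ and $H^{1-d}(Y,X)\neq0$
for some $d$.

\emph{(b)} If they neither cross nor have a common end, then
$H^*(X,Y)=0$. Also $H^*(X,X)=k$.

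\emph{(c)} Let $X$ have ends $p,q$ and $Y$ have ends $p,q'$, where
$p,q,q'$ are distinct and in counterclockwise order. Then $H^*(Y,X)=0$
and $\dim H^*(X,Y)=1$. The latter space lies in degree $0$ if and only
if $X$ and $Y$ agree at $p$.
\end{lem}

The orbit category $\CC/\pi$ has the same objects and the morphism
complexes $\bigoplus_{g\in\pi}\CC(X,gY)$. Let $\TT$ be a graded spine
with underlying spine $\Gamma'$. Its members ending at $p$ are ordered
like $\Z$, and consecutive ones lie over half-edges $h,h^+$ of
$\Gamma'$. By Lemma \ref{hom}, the cohomology between distinct members
is spanned by canonical morphisms at common ends. A composite of two of
these is canonical if they are at the same end. Otherwise it is zero,
since $\TT$ is a tree. So the sum of representatives of $\TT/\pi$ has
graded endomorphism algebra $\Lambda(\Gamma')$, concentrated in degree
$0$, and the canonical morphisms correspond to the basis paths. The path
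$c_h$ is a canonical morphism $X\to g_p^{m_v}X$. Since the tree is
connected, (\ref{triangle}) shows that $\TT$ generates $\per\,\CC$.

Apply this to $\TT_0$. By \cite{Ke2} we get
$$\per(\CC/\pi)\simeq K^b(\Lambda),\qquad
\per\,\CC\simeq K^b(\widetilde\Lambda),$$
where $\widetilde\Lambda$ is the category of standard chords in
$H^0\CC$. It is a Galois covering of $\Lambda$, and $\CC\to\CC/\pi$
becomes the push-down functor. Let $P_X\in K^b(\Lambda)$ correspond to
$X$, and put $P_\TT=\bigoplus_{X\in\TT/\pi}P_X$. We have shown that
\emph{for a graded spine $\TT$ the complex $P_\TT$ is tilting and
$\End(P_\TT)=\Lambda(\Gamma')$.}

If each arrow $a_h$ is drawn in the corner between $h$ and $h^+$, then
$Q$ is a deformation retract of $\Sigma$. Its universal cover, a tree,
is the quiver of $\widetilde\Lambda$. Therefore each $P_X$, being a
push-down, is gradable and is isomorphic to its twist by any rescaling.
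Also, rescalings modulo conjugation by elements $\sum\lambda_ee$ form
the group $H^1(Q,k^*)=H$, and those preserving $I$ form $H_0$.

\begin{lem}\label{strings}
Let $T\in K^b(\Lambda)$ be a complex of graded projective modules with
$\Hom(T,T[1])=0$. Then $T$ is a direct sum of complexes $P_X$.
\end{lem}

\textbf{Proof.} The graded modules $e\Lambda(j)$ with $|j|\leq J$ have a
finite dimensional gentle algebra of endomorphisms of degree $0$,
because the arrows have positive degrees. For large $J$ we can regard
$T$ as a complex over this algebra. It has no self-extensions of degree
$1$ there, so by Theorem \ref{BM} it is a sum of string complexes. A
string lifts to $\widetilde\Lambda$ path by path. So $T$ is the
push-down of an object of $\per\,\CC$, which is a sum of graded
chords.\eop

The normalizer of $\pi$ acts on $\CC/\pi$ by dg automorphisms, and the
elements of $\pi$ act by functors isomorphic to the identity. A
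character $\xi\in H=\Hom(\pi,k^*)$ acts by multiplying $\CC(X,gY)$ by
$\xi(g)$. This gives a homomorphism
$$\Phi:H\rtimes\MM\to\TrPic(\Lambda),\qquad
\Phi_{\xi f}(P_X)\simeq P_{fX}.$$
By the properties of $u$, the shift is the composite of $\Phi_s$ and the
character $(-1)^w$.

\subsection{Main result}

The following two statements will be proved in sections \ref{sectilt}
and \ref{secpic}. That suitable arc systems give derived equivalences is
known from \cite{OZ}; what we need is that there are no other tilting
complexes.

\begin{thm}\label{tilt}
Let $\Gamma$ be any Brauer graph.

\emph{(a)} The map $\TT\mapsto\overline{P_\TT}$ is a bijection from the
set of graded spines to the set of isomorphism classes of basic tilting
complexes over $A$.

\emph{(b)} Let $\Gamma'$ be the spine underlying $\TT$. The map
$\Lambda(\Gamma')\to\End(\overline{P_\TT})$ is surjective. Its kernel is
generated by the elements
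$$(-1)^{d_v(\TT)}c_h-(-1)^{d_{v'}(\TT)}c_{\bar h},$$
where $h$ is at $v$ and $\bar h$ is at $v'$. In particular
$\End(\overline{P_\TT})\simeq A(\Gamma')$.
\end{thm}

\begin{prop}\label{pic}
Let $n\geq2$ and assume that $\Gamma$ is not the Kronecker graph.

\emph{(a)} If $A\simeq A(\Gamma')$, then $\Gamma\simeq\Gamma'$.

\emph{(b)} $\Pic(A)=U\rtimes(H_0\rtimes\Aut(\Gamma))$, where $U$ is the
unipotent radical, $H_0$ acts by rescalings and $\Aut(\Gamma)$ permutes
the arrows.
\end{prop}

\begin{thm}\label{main}
Let $n\geq2$ and assume that $\Gamma$ is not the Kronecker graph. There
is an injective homomorphism $\rho:\GG\to\TrPic(A)$ such that
$$\TrPic(A)=U\rtimes\rho(\GG).$$
\end{thm}

\textbf{Proof.} Denote the functor $-\otimes^{\bf L}_\Lambda A$ by $q$.

\emph{1st step: For any $\Gamma$ there is a homomorphism
$\rho:\GG\to\TrPic(A)$ such that $\rho(\gamma)\circ q\simeq
q\circ\Phi_\gamma$.}

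Let $\gamma=\xi f\in\GG$ and $\TT=f\TT_0$, and let $\kappa$ be the
common value of $(-1)^{d_v(f)}\xi_v^{m_v}$. The equivalence
$\Phi_\gamma$ induces an isomorphism $\Lambda\to\End(P_\TT)$. If $fh$ is
at $v$, it sends $c_h$ to
$$\xi_v^{m_v}c_{fh}=\kappa(-1)^{d_v(\TT)}c_{fh}.$$
By Theorem \ref{tilt}(b) it descends to an isomorphism
$A\to\End(\overline{P_\TT})$. Let $\rho(\gamma)$ be the corresponding
element of $\TrPic(A)$ from Theorem \ref{RK}. Uniqueness in that
theorem, for $R=\Lambda$, gives
$\rho(\gamma)\circ q\simeq q\circ\Phi_\gamma$. Hence
$\rho(\gamma)\rho(\gamma')\circ q\simeq\rho(\gamma\gamma')\circ q$.
Evaluating at $\Lambda$ and using uniqueness for $R=A$, we get
$\rho(\gamma)\rho(\gamma')=\rho(\gamma\gamma')$.

\emph{2nd step: $\TrPic(A)=\rho(\GG)\,\Pic(A)$.}

Let $\Psi\in\TrPic(A)$. By Theorem \ref{tilt},
$\Psi(A)\simeq\overline{P_\TT}$ for a graded spine $\TT$ whose spine
$\Gamma'$ satisfies $A(\Gamma')\simeq A$. By Proposition \ref{pic}(a)
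there is an isomorphism $\Gamma\to\Gamma'$. It extends over the
once-punctured faces to an element of $\Mod$. Coherent gradings are
unique up to a power of $s$, so some lift $f\in\widehat\NN$ of this
element satisfies $f\TT_0=\TT$. Then $f$ normalizes $\pi$. Choose $\xi$
with $\xi f\in\GG$. The equivalence $\rho(\xi f)^{-1}\Psi$ sends $A$ to
$A$, so it lies in $\Pic(A)$.

\emph{3rd step: $\rho$ is injective and $\rho(\GG)$ is a complement to
$U$.}

By Theorem \ref{tilt}(a), $\rho(\xi f)$ lies in $\Pic(A)$ if and only if
$f\TT_0=\TT_0$. In this case $f\in\Aut(\Gamma)$, all $d_v(f)$ vanish and
$\xi\in H_0$. So
$$\rho^{-1}(\Pic(A))=H_0\rtimes\Aut(\Gamma).$$
On this subgroup $\rho$ is, by construction, the action by rescalings
and permutations of arrows. By Proposition \ref{pic}(b) it follows that
$\rho$ is injective and $\rho(\GG)\cap U=1$. With the 2nd step we also
get $\TrPic(A)=\rho(\GG)U$. Finally, $U$ is normal in $\TrPic(A)$ by
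Theorem \ref{normal}.\eop

\subsection{Tilting complexes}\label{sectilt}

\begin{lem}\label{lift}
\emph{(a)} Let $T\in K^b(\Lambda)$ be a complex of graded projective
modules. If $\overline T$ is pretilting, then so is $T$.

\emph{(b)} Every indecomposable pretilting complex $M$ over $A$ is
isomorphic to some $\overline{P_X}$.
\end{lem}

\textbf{Proof.} (a) Filter the complex $\Hom^\bullet(T,T)$ by the
subcomplexes $\Hom^\bullet(T,TI^r)$. The quotients are
$\Hom_A^\bullet(\overline T,\overline T\otimes_AI^r/I^{r+1})$. By
(\ref{twist}) they have cohomology only in degree $0$. The filtration is
finite in each internal degree, so the same holds for
$\Hom^\bullet(T,T)$.

(b) Grade $M$ by Lemma \ref{rigid}(b). Lift its terms to graded
projective $\Lambda$-modules with sum $T$, and its differential to a
graded map $\delta$. Suppose that $\delta^2(T)\subset TI^r$; this is
true for $r=1$. Then $\delta^2$ induces a chain map
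$M\to(M\otimes_AI^r/I^{r+1})[2]$, which is null-homotopic by
(\ref{twist}). The homotopy can be chosen graded, and it lifts to a
graded map $b:T\to TI^r$. Now $(\delta-b)^2(T)\subset TI^{r+1}$, and we
replace $\delta$ by $\delta-b$. For large $r$ there are no non-zero
graded maps $T\to TI^r$. So after finitely many steps $T$ becomes a
graded complex with $\overline T=M$. By (a) and Lemma \ref{strings}, $T$
is a sum of complexes $P_X$. Since $M$ is indecomposable, it is
isomorphic to one of the $\overline{P_X}$.\eop

\begin{lem}\label{spine}
Let $\TT$ be a $\pi$-invariant set of graded chords with $n'<\infty$
orbits such that $P_\TT$ is pretilting. Then $n'\leq n$. If $n'=n$, then
$\TT$ is a graded spine, and the perimeter of each face is $|w(g)|$,
where $g$ is a loop around the point of $F$ in that face.
\end{lem}

\textbf{Proof.} By Lemma \ref{hom}, the members of $\TT$ do not cross,
have distinct underlying chords, and agree at common ends. So they
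project to $n'$ disjoint simple arcs. The complement of these arcs in
$\Sigma$ has Euler characteristic $n'-n$.

Let $R$ be a component of the complement of the chords in $\HH$. At each
of its ends, a side of $R$ meets another side. Follow such a chain of
sides counterclockwise, and write them as
$$X^j=s^{b_j}\langle p_j,p_{j+1}\rangle,\qquad p_j<p_{j+1}<p_j+1.$$
The point $p_{j+1}$ has index $1-b_j$ in $X^j$ and index $-b_{j+1}$ in
$X^{j+1}$. Agreement therefore gives $b_j=b_0-j$.

Suppose that $R$ is a polygon with $r\geq3$ sides. Then
$p_{j+r}=p_j+1$, so $X^0=X^r=s^{2-r}X^0$, which is impossible. Hence no
component of the complement of the arcs is a disc. This gives
$n'\leq n$, and if $n'=n$, all components are annuli.

Let $n'=n$ and let $R$ cover one of these annuli. At least one end of
the annulus is bounded by arcs, say by $r$ sides. Let $g$ generate the
stabilizer of $R$ and run along this end with the boundary orientation.
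For the corresponding chain we have $gX^j=X^{j+r}$. The intervals
$(p_j,p_{j+1})$ are disjoint in $\R/\Z$, so the $p_j$ converge. The lift
of $g$ sending $p_j$ to $p_{j+r}$ fixes the limit and thus equals
$g^\circ$. Hence $w(g)=b_r-b_0=-r<0$.

If the other end were also bounded by arcs, the same argument would give
$w(g^{-1})<0$, a contradiction. So the other end is a puncture. It does
not lie in $V$, because $w(g_p)=0$. Thus the arcs form a spine.\eop

For an endomorphism $b$ of a complex in $K^b(\Lambda)$ or $K^b(A)$ put
$$\tr(b)=\sum_i(-1)^i\tau(\mbox{trace of }b^i).$$
Then $\tr(bb')=\tr(b'b)$, $\tr(b[1])=-\tr(b)$ and $\tr(b)=\tr(\bar b)$.
The form $\tr(bb')$ is non-degenerate on $\End(M)$ for $M\in K^b(A)$,
since $\tau$ makes the complex $\Hom_A^\bullet(M,M)$ self-dual.

\begin{lem}\label{trace}
Let $\TT$ be a graded spine. On $\End(P_\TT)=\Lambda(\Gamma')$ we have
$\tr(c_h)=(-1)^{d_v(\TT)}$ for $h$ at $v$, and $\tr$ vanishes on the
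other basis elements.
\end{lem}

\textbf{Proof.} The trace vanishes on idempotents, since $\tau(e)=0$,
and on paths which are not closed. A closed path $a_{h,j}$ ends at
$\bar h$ or at $h$.

\textbf{Case 1:} the path ends at $\bar h$. If $j\geq2$, its cyclic
rotation $a_ha_{h^+,j-1}$ is zero, so its trace is zero. If $j=1$, it is
a morphism $X\to gX$, where $g$ is a loop around the point of $F$ in a
face of perimeter $1$. Represent it by a chain map over
$\widetilde\Lambda$. The diagonal entries of its push-down come from
morphisms $Y\to gY$ with $Y$ standard. Since $g$ is not a power of any
$g_p$, the form $\tau$ vanishes on them.

\textbf{Case 2:} the path ends at $h$. It is then the canonical morphism
$X\to g_p^iX$, where $i\geq1$ and $p$ lies over $v$. Put $d=d_v(\TT)$.
Choose $Y\in s^d\TT_0$ which ends at $p$ and lies weakly between $X$ and
$g_pX$. Our morphism is the composite $X\to Y\to g_p^iX$. In $\CC/\pi$
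the composite in the other order is the canonical morphism
$Y\to g_p^iY$. As $w(g_p^i)=0$, this is the $d$-th shift of the path in
$\Lambda$ which turns $i$ times around $v$. Its trace is $(-1)^d$ if
$i=m_v$, and $0$ otherwise.\eop

\textbf{Proof of Theorem \ref{tilt}.} Let $\TT$ be a graded spine and
$T=P_\TT$. The complex $TI$ is the twist of $T$ by the rescaling
$\sigma$, so $TI\simeq T$. Apply $\Hom(T,-)$ to the sequence
$0\to TI\to T\to\overline T\to0$. Since $T$ is tilting, $\overline T$ is
pretilting and $\End(T)\to\End(\overline T)$ is surjective. Since $T$
generates $K^b(\Lambda)$, the complex $\overline T$ generates $K^b(A)$.

The trace form is non-degenerate on $\End(\overline T)$, so the kernel
of the surjection is the radical of the trace form on
$\Lambda(\Gamma')$. Multiply one arrow at each vertex $v$ by an $m_v$-th
root of $(-1)^{d_v(\TT)}$. By Lemma \ref{trace} this rescaling turns
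$\tr$ into the form $\tau$ of $\Gamma'$. This proves (b), and it shows
that $\overline T$ is basic.

Conversely, a basic tilting complex over $A$ has $n$ indecomposable
summands. By Lemma \ref{lift}(b) it is $\overline{P_\TT}$ for a
$\pi$-invariant set $\TT$ with $n$ orbits. By Lemmas \ref{lift}(a) and
\ref{spine}, $\TT$ is a graded spine. If two graded spines $\TT$ and
$\TT'$ give isomorphic complexes, the same two lemmas show that
$\TT\cup\TT'$ has at most $n$ orbits. So $\TT=\TT'$.\eop

\subsection{The Picard group}\label{secpic}

Here $n\geq2$ and $\Gamma$ is not the Kronecker graph. We normalize the
grading so that $\deg a_h=1/\ell(h)$. Call $a_{h,j}$ \emph{short} if
$1\leq j<\ell(h)$. A basis of $A$ consists of the idempotents, the short
paths and the socle elements $c_h=c_{\bar h}$. We say that a basis
element \emph{occurs} in $x\in A$ if its coefficient in $x$ is non-zero.
Proposition \ref{pic}(a) is due to Antipov and Zvonareva
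\cite[Lemma 3.1]{AZ}. We need the following refinement.

\begin{lem}\label{iso}
Let $\phi:A\to A(\Gamma')$ be an isomorphism which sends the idempotents
of edges to idempotents of edges. There are an isomorphism
$\theta:\Gamma\to\Gamma'$ and scalars $\lambda_h\neq0$ such that
$$\phi(a_h)=\lambda_ha_{\theta h}+\mbox{terms of higher degree}.$$
\end{lem}

\textbf{Proof.} For $e=\{h,\bar h\}$ we have
${\rm rad}(Ae)/{\rm soc}(Ae)=M_h\oplus M_{\bar h}$. Here $M_h$ is the
uniserial or zero left module spanned by the short paths starting at
$h$. By the Krull--Schmidt theorem there is a bijection $\theta$ from
the halves of $e$ to the halves of $\phi(e)$ such that $\phi$ has
bijective components $M_h\to M_{\theta h}$ for both halves. (If the two
summands are isomorphic, use that an invertible $2\times2$ matrix over
$k$ has a diagonal or an antidiagonal without zeros.) Then
$\ell(\theta h)=\ell(h)$, and $a_{\theta h}$ occurs in $\phi(a_h)$. The
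latter also holds if $\ell(h)=1$, since then $a_h$ spans
${\rm soc}(Ae)$. In particular $(\theta h)^+$ is $\theta(h^+)$ or
$\theta(h^\sharp)$.

We will use the relation $\phi(a_{h^\sharp})\phi(a_h)=0$ and the fact
that no $h$ satisfies
\begin{equation}\label{kron}
\ell(h)=\ell(h^\sharp)=2\quad\mbox{and}\quad\bar h^+=h^\sharp.
\end{equation}
Indeed, in that case $h,h^+,\bar h,h^\sharp$ would be all the
half-edges, and $\Gamma$ would have one edge or be the Kronecker graph.

\emph{Claim: $(\theta h)^+=\theta(h^+)$.}

Otherwise $(\theta h)^+=\theta(h^\sharp)$, and so
$\ell(h^\sharp)=\ell(h)$. If $\ell(h)\geq3$, the short path
$a_{\theta(h^\sharp)}a_{\theta h}$ occurs in
$\phi(a_{h^\sharp})\phi(a_h)=0$, which is absurd. If $\ell(h)=1$, then
$n=1$. If $\ell(h)=2$, then $\theta(h^\sharp)^+=\theta h$, so
$(h^\sharp)^+$ is a half of $e(h)$. It is not $h=(h^+)^+$, so it is
$\bar h$, and (\ref{kron}) holds. This proves the claim. We now identify
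$\Gamma'$ with $\Gamma$ by $\theta$.

\emph{Claim: no basis element $x\neq a_h$ with $\deg x\leq\deg a_h$
occurs in $\phi(a_h)$.}

This is clear if $\ell(h)=1$. Let $\ell(h)\geq2$ and take such an $x$ of
least degree. It is a short path, and it is either an arrow or a path
around a vertex other than that of $h$. In both cases it neither starts
at $h$ nor ends at $h^+$. So it goes from $\bar h$ to $h^\sharp$, and
$\ell(h^\sharp)\geq2$. By minimality, no proper initial part of $x$
occurs in $\phi(a_h)$. If $a_{h^\sharp}x$ were short, it would therefore
occur in $\phi(a_{h^\sharp})\phi(a_h)=0$. Hence
$$1-1/\ell(h^\sharp)=\deg x\leq1/\ell(h).$$
This forces $\ell(h)=\ell(h^\sharp)=2$ and $x=a_{\bar h}$, which is
again (\ref{kron}).\eop

\textbf{Proof of Proposition \ref{pic}.} Any isomorphism satisfies the
hypothesis of Lemma \ref{iso} after composition with an inner
automorphism. This gives (a). It also shows that every automorphism of
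$A$ preserves the descending filtration by degree, and that the
associated graded automorphism is a rescaling composed with an element
of $\Aut(\Gamma)$. These two factors are unique, as the $a_h$ are
linearly independent.

Let $\Aut_1$ be the group of automorphisms whose associated graded is
the identity. It is unipotent. It is also connected, because conjugation
by the grading torus contracts it to the identity. The associated graded
automorphisms of the inner ones are the conjugations by elements
$\sum\lambda_ee$. So passing to the associated graded is a retraction of
$\Pic(A)$ onto $H_0\rtimes\Aut(\Gamma)$, and its kernel is the image of
$\Aut_1$. Since $H_0$ is diagonalizable and $\Aut(\Gamma)$ is finite,
this kernel is the unipotent radical.\eop

The proof of Theorem \ref{main} is now complete. To describe $U$, put
$a_h^*=a_{h^+,\ell(h)-1}$ for $\ell(h)\geq2$.

\begin{prop}\label{U}
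The group $U$ is generated by the classes of the following
automorphisms, where $\lambda\in k$ and the arrows not mentioned are
fixed:
\begin{enumerate}
\item $a_h\mapsto a_h+\lambda a_{h,1+j\,{\rm val}(v)}$, for $h$ at $v$
and $1\leq j<m_v$;
\item $a_h\mapsto a_h+\lambda a_{h^\sharp}^*$,
$a_{h^\sharp}\mapsto a_{h^\sharp}-\lambda a_h^*$, for a face
$\{h,h^\sharp\}$ of perimeter $2$;
\item $a_h\mapsto a_h+\lambda c_h$ and, if ${\rm char}\,k=2$, also
$a_h\mapsto a_h+\lambda a_h^*$, for a face $\{h\}$ of perimeter $1$.
\end{enumerate}
\end{prop}

\textbf{Proof.} Substitution shows that these maps preserve the zero
relations. The added terms have higher degree, so the $c_h$ are fixed
and the maps lie in $\Aut_1$. An element of $U$ has a representative
$\phi\in\Aut_1$ fixing the idempotents. The lowest homogeneous part
$\delta$ of $\phi-{\rm Id}$ is a derivation of positive degree. By
descending induction on this degree, it suffices to write $\delta$ as a
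sum of lowest parts of the listed automorphisms and of inner ones.

We have $a_{h^\sharp}\delta(a_h)+\delta(a_{h^\sharp})a_h=0$. This
equation matches the short paths $x$ in $\delta(a_h)$ which end at
$h^\sharp$ with the short paths $y$ in $\delta(a_{h^\sharp})$ which
start at $h^+$. Matched paths satisfy $a_{h^\sharp}x=ya_h$ and have
opposite coefficients. If $x$ starts at $h$, then $x=ba_h$ and
$y=a_{h^\sharp}b$ for a path $b$, and the pair is a multiple of the
inner derivation $[b,-]$. Otherwise $a_{h^\sharp}x=c_{\bar h}$ and
$ya_h=c_h$. Then the face has perimeter at most $2$,
$x=a^*_{h^\sharp}$ and $y=a_h^*$. For perimeter $1$ the two terms
coincide, so ${\rm char}\,k=2$.

After subtracting these pairs for all $h$, only short paths from $h$ to
$h^+$ and socle elements remain in $\delta(a_h)$. The latter require
$h^+=h$ or $h^+=\bar h$. All these terms come from the automorphisms of
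the first and third kind.\eop

\subsection{Splitting and generators}

By Theorem \ref{main} there is an exact sequence
\begin{equation}\label{ext}
1\to U\rtimes H_0\to\TrPic(A)\to\MM\to1.
\end{equation}
It splits if and only if $\GG\to\MM$ splits.

\begin{prop}\label{split}
Let $\Gamma$ be as in Theorem \ref{main}.

\emph{(a)} The sequence \emph{(\ref{ext})} splits if
${\rm char}\,k=2$, if $\Gamma$ has one vertex, or if $\Gamma$ is
bipartite.

\emph{(b)} It does not split if ${\rm char}\,k\neq2$, the genus of $S$
is at least $4$, and $\Gamma$ has at least two vertices and a face of
odd perimeter.
\end{prop}

\textbf{Proof.} (a) In the first two cases $\MM\subset\GG$. Let $\Gamma$
be bipartite. For $x\in\R$ over $\widetilde V$, let $i(x)$ be its index
in the standard chords containing it. The sign $(-1)^{i(x)}$ is a
$2$-colouring of the tree $\TT_0$, so it comes from a $2$-colouring
$\varepsilon$ of $\Gamma$. Write $f\in\MM$ as $\tilde fs^a$, with
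$\tilde f$ a homeomorphism of $\R$. For $x$ over $f^{-1}v$ we have
$d_v(f)=i(\tilde fx)-i(x)+a$, so
$$(-1)^{d_v(f)}=(-1)^a\varepsilon(v)\varepsilon(f^{-1}v).$$
Choose $\psi\in H$ with $\psi_v^{m_v}=\varepsilon(v)$. Then
$\psi\MM\psi^{-1}\subset\GG$.

(b) Choose a simple closed curve $\beta$ which cuts $S$ into parts $S_1$
and $S_2$ of genus at least $2$, such that the only punctures in $S_1$
are a vertex $v_1$ and the point of a face of odd perimeter. Let $v_2$
be a vertex in $S_2$. By (L2) and Lemma \ref{spine}, $w(\beta)$ is odd.
The twist $t_\beta$ acts trivially on $H$, and it lies in $\Mod_\eta$ by
(L3).

Lift $t_\beta$ so that it is the identity on one component of the
preimage of $S_1$. On an adjacent component over $S_2$ it is a deck
transformation $g$ representing $\beta^{\pm1}$. The lift to $\R$ with
fixed points defines $t\in\MM$. At the cusps of these two components it
acts as the identity and as $g^\circ$, respectively. So $d_{v_1}(t)=0$
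and $d_{v_2}(t)=-w(g)$. If a section of $\GG\to\MM$ sends $t$ to
$\xi t$, then
\begin{equation}\label{sign}
\xi_{v_1}^{m_{v_1}}=-\xi_{v_2}^{m_{v_2}}.
\end{equation}

Let $f\in\MM$ be represented by a homeomorphism which is supported in
$S_i$ and fixes the punctures. The commutator of $f$ and $t$ is a power
of $s$, and it is trivial by (\ref{cocycle}). So the images of $f$ and
$t$ under the section commute. As $t$ acts trivially on $H$, this means
that $f$ fixes $\xi$.

\emph{Claim: $\xi(\alpha)=1$ for every non-separating curve
$\alpha\subset S_i$ with $4\mid w(\alpha)$.}

Choose $\alpha'\subset S_i$ which together with $\alpha$ bounds a
subsurface of genus $1$ without punctures. Orient it so that it is
homologous to $\alpha$ in $\Sigma$. By (L2),
$w(\alpha')=w(\alpha)\pm4$. By (L3), $t_\alpha^{1-j}t_{\alpha'}^j$ lies
in $\Mod_\eta$ for a suitable $j$. It fixes $\xi$, and it acts on
$H_1(\Sigma)$ as $t_\alpha$ does. Evaluating $\xi$ on a curve which
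meets $\alpha$ once, we get the claim.

Since $w$ is a homomorphism modulo $2$, two disjoint handles of $S_i$
contain non-separating curves $\alpha_1$ and $\alpha_2$ with even
winding numbers. By (L2), sliding a curve across $v_i$ changes its
winding number by $\pm2$. So we may assume that both are divisible by
$4$. Choose $\alpha_3\subset S_i$ such that
$\alpha_1,\alpha_2,\alpha_3$ and a loop around $v_i$ bound a sphere with
four holes. Then $\alpha_3$ is non-separating, and $4\mid w(\alpha_3)$
by (L2). The claim gives $\xi_{v_i}=1$ for $i=1,2$, which contradicts
(\ref{sign}).\eop

\begin{cor}\label{tree}
Let $\Gamma$ be a tree with $n\geq2$ edges and arbitrary multiplicities.
Let ${\rm Br}_m$ be the group of braids on the $n+1$ vertices whose
permutations preserve the multiplicities, and let $\Delta^2$ be the full
twist. Then
$$\TrPic(A)\simeq(U\rtimes H_0)\rtimes
\big(({\rm Br}_m\times\Z)/\langle(\Delta^2,-2n)\rangle\big).$$
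\end{cor}

\textbf{Proof.} The surface $S$ is a sphere, and there is one face, of
perimeter $2n$. The loops around the vertices generate $H_1(\Sigma)$, so
$\Mod_\eta=\Mod$ by (L1). Fix a parabolic point over $F$. Its stabilizer
in $\NN$ is ${\rm Br}_m$ and maps onto $\Mod$. Its stabilizer in $\pi$
is generated by an element $g$ corresponding to $\Delta^2$. The lifts
with fixed points in $\R$ give a surjection
${\rm Br}_m\times\langle s\rangle\to\MM$, whose kernel is generated by
$g^\circ s^{w(g)}$. Here $|w(g)|=2n$ by Lemma \ref{spine}. It remains to
apply Proposition \ref{split}(a).\eop

For Brauer trees the last factor agrees with the discrete factor found
in \cite{VZ}. For any graph of genus $0$, (L1) shows in the same way
that $\Mod_\eta$ consists of the elements of $\Mod$ which preserve the
perimeters. This group is finitely generated, so $\TrPic(A)$ is
generated by $\Pic(A)$ and finitely many further elements, as in
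\cite{Zv}. This statement fails already on the torus.

\begin{prop}\label{infinite}
Let $\Gamma$ consist of one vertex, of any multiplicity, and two
interlaced loops. Then no finite set generates $\TrPic(A)$ together with
$\Pic(A)$.
\end{prop}

\textbf{Proof.} The image of $\Pic(A)$ in $\Mod_\eta$ is finite, so we
have to show that $\Mod_\eta$ is not finitely generated. Take
$S=\R^2/\Z^2$, let $\Gamma$ be the image of the square grid, with vertex
$v=0$, and let $F=\{o\}$, where $o=(\frac12,\frac12)$. The Birman exact
sequence is
$$1\to\pi_1(S\setminus F,v)\to\Mod\to{\rm SL}_2(\Z)\to1.$$
By (L2) and (L3), pushing $v$ along one of the two generating loops
$\alpha$ changes $\eta$ by $\pm2\langle\alpha,-\rangle$, and these
changes add up under composition. So the pushes preserving $\eta$ form
the commutator subgroup $K=\pi_1(\R^2\setminus(o+\Z^2),0)$.

Let $\Theta\subset{\rm SL}_2(\Z)$ be the stabilizer of $o\in S$. It has
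index $3$ and acts linearly on $\Sigma$. For $\theta\in\Theta$ the class
$\theta\eta-\eta$ vanishes on the loops around the punctures, so it lies
in $H^1(S,\Z)$. It is fixed by the central element $-1$, which preserves
$\Gamma$ and hence $\eta$. Therefore it is zero. Thus $K\rtimes\Theta$
is a subgroup of finite index in $\Mod_\eta$.

The abelianization of $K$ is free on the set $o+\Z^2$. The group
$\Theta$ permutes this basis with infinitely many orbits, since it
preserves the greatest common divisor of the coordinates of $2x$ for
$x\in o+\Z^2$. So $K\rtimes\Theta$ maps onto a free abelian group of
infinite rank. Hence neither it nor $\Mod_\eta$ is finitely
generated.\eop

\subsection{The remaining algebras}\label{rest}

If $n=1$, then $A$ is local, and $\TrPic(A)=\Pic(A)\times\Z$ by
\cite{RZ}.

\begin{thm}
If $\Gamma$ is the Kronecker graph, then
$\Pic^0(A)\simeq{\rm PGL}_2(k)\times k^*$ and
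$$\TrPic(A)\simeq\big(\Pic^0(A)\rtimes(\Z*\Z/2)\big)\times\Z,$$
where the last factor is generated by the shift.
\end{thm}

\textbf{Proof.} The spaces $e_1Ae_2$ and $e_2Ae_1$ have dimension $2$,
and multiplication in either order is given by the same perfect pairing
between them. An automorphism fixing $e_1$ and $e_2$ is a pair of linear
maps which preserves this pairing up to a scalar. Modulo inner
automorphisms these form ${\rm PGL}_2(k)\times k^*$. The group
$\Aut(\Gamma)\simeq(\Z/2)^2$ is generated by the element $\iota$
reversing both edges and an element $\nu$ exchanging them. So
$\Pic^0(A)$ is as stated, it contains $\iota$, and
$\Pic(A)=\Pic^0(A)\rtimes\langle\nu\rangle$.

By Lemma \ref{spine}, every graded spine has two vertices, two edges and
two faces of perimeter $2$. So it is again the Kronecker graph, and the
2nd step in the proof of Theorem \ref{main} remains valid. So does the
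description of $\rho^{-1}(\Pic(A))$ in the 3rd step. By Theorem
\ref{normal} we get
$$\TrPic(A)/\Pic^0(A)\simeq\MM/\langle\iota\rangle.$$

Here $\Sigma$ is a sphere with four punctures and $\Mod_\eta=\Mod$. The
full mapping class group of $\Sigma$ is
$(\Z/2)^2\rtimes{\rm PSL}_2(\Z)$, where the first factor acts on the
punctures by double transpositions \cite{FM}. The subgroup $\Mod$ meets
this factor in $\langle\iota\rangle$. Its image in ${\rm PSL}_2(\Z)$ is
the preimage of a subgroup of order $2$ in ${\rm PSL}_2(\Z/2)$, which is
isomorphic to $\Z*\Z/2$. All involutions of this group are conjugate, so
we can take the image of $\nu$ as the generator of $\Z/2$. Lift this
generator to $\nu\in\Pic(A)$, lift the generator of $\Z$ arbitrarily,
and lift $s$ to the shift. This defines a homomorphism
$(\Z*\Z/2)\times\Z\to\TrPic(A)$ whose composite with the projection to
$\MM/\langle\iota\rangle$ is an isomorphism.\eop

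\end{document}
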